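\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bF{{\bar{\mathbb{F}}}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\e{\mathfrak{e}}
\def\p{\mathfrak{p}}
\def\n{\mathfrak{n}}
\def\der{\mathfrak{d}}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\def\ad{\mathop{\rm ad}}
\def\Hom{\mathop{\rm Hom}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{\sc Invariant filtrations and forms of simple
infinite-dimensional linearly compact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cantarini and Kac on the forms,
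over a field of characteristic zero, of simple infinite-dimensional
linearly compact Lie superalgebras. The automorphism groups are obtained
along the way. Neither the classification of maximal open subalgebras
nor the description of derivations is used.

\medskip\noindent
{\it Keywords:} Linearly compact Lie superalgebra, invariant filtration,
$\F$-form, Galois descent.
\end{abstract}

\section*{Introduction}

Let $\F$ be a field of characteristic zero, and let $S$ be a simple
infinite-dimensional linearly compact Lie superalgebra over its algebraic
closure $\bF$. In \cite{CK2} Cantarini and Kac studied the group $Aut\,S$
of continuous automorphisms and used it to find the $\F$-forms of $S$.
The form is unique unless $S$ is $H(m,n)$, $K(m,n)$, $S(1,2)$ or $E(1,6)$,
and in these cases the forms correspond to quadratic forms up to a scalar
factor (Theorem \ref{main} below). Their proof needs an $Aut\,S$-invariant
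open subalgebra. They extract it from the classification of all maximal
open subalgebras, which occupies most of \cite{CK1}, and they also rely on
the description of $Der\,S$.

Here one invariant subalgebra is written down directly. Its even part $\e$
is the set of exponentiable elements of $S_\ev$. Its odd part is read off
from the pairing
$$S_\od\times S_\od\longrightarrow S_\ev/\e .$$
Depending on $S$, it is the span of the elements of small rank, or the
orthogonal of $[\n,S_\od]$, where $\n$ is the sum of the ideals of $S_\ev$
that consist of nilpotent elements. The three lemmas of Section
\ref{invariant} which prove this replace the classification in \cite{CK1}.
Linear algebra then gives the automorphism groups (Table 1), and descent
gives the forms.

As in \cite{CK2}, the starting point is Kac's list \cite{K}. It consists of
the series $W(m,n)$, $S(m,n)$, $H(m,n)$, $K(m,n)$, $HO(n,n)$, $SHO(n,n)$,
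$KO(n,n+1)$, $SKO(n,n+1;\beta)$, the deformed series $SHO^\sim(n,n)$ and
$SKO^\sim(n,n+1)$, and $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$.
These symbols always denote the simple algebras, so we pass to the derived
algebra when necessary. There are known coincidences \cite{K,CK1}:
$$K(1,0)=W(1,0),\qquad W(1,1)\cong KO(1,2)\cong K(1,2),$$
$$HO(2,2)\cong SKO(2,3;0)\cong S(2,1),\qquad SHO^\sim(2,2)\cong H(2,1),$$
and also $SKO(2,3;-1)\cong H(2,2)$ (see \cite{LS} and Example \ref{model}).
From each of these chains we keep only the last term. Besides the list and
the standard realizations of its members, we use only classical results,
such as the lemmas of Schur and Whitehead, Engel's theorem, Pieri's rule
and Hilbert's Theorem 90.

Several ideas come from earlier work. The use of exponentiable elements
goes back to Guillemin \cite{G} and Kac \cite{K}. For modular Lie
superalgebras of Cartan type, it is a known method to recover the odd part
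of a filtration from its brackets into the even part; see Yuan and Liu
\cite{YL} for $KO$, and the references there. Ideals of nilpotent elements
are used in a similar way for vector fields on a supermanifold in
\cite{GKP}. The descent argument is a version of Rudakov's \cite{R}, which
\cite{CK2} also follows, and the bounds on the linear groups in Section
\ref{group} are in part those of \cite{CK2}. Two details come out
differently from \cite{CK2} (Remarks \ref{torus} and \ref{beta}). Neither
affects Theorem \ref{main}.

\section{$\boldsymbol{\Z}$-Gradings}\label{gradings}

This section recalls the realizations of the algebras in the list. They can
be found in \cite{K,ChK2,CK1}; see also \cite{ChK1} for the deformed series
and \cite{CCK} for $E(3,8)$.

We use the principal grading $S=\prod_{j\geq-d}\g_j$, where $d$ is the
depth. For the series, this means that the contact variable $t$ or $\tau$
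has degree $2$ and all other variables have degree $1$. We make three
exceptions: $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;\beta)$ are graded by giving
their even and odd variables the degrees $(2|1,1)$, $(2,2,2|1,1,1)$ and
$(1,1|0,0,1)$, respectively. Put $S_j=\prod_{i\geq j}\g_i$. The deformed
series inherit a filtration $S_j$ from $HO$ and $KO$, and for them
$\g_j=S_j/S_{j+1}$. In all cases we write
$$Gr\,S=\textstyle\bigoplus_j\g_j,\qquad \e=S_0\cap S_\ev,\qquad
\p=S_0\cap S_\od,\qquad V=S_\ev/\e .$$
The grading is {\em consistent} if $\g_j$ has the parity of $j$ for all
$j$. Every $S$ has the following two properties.
\begin{itemize}
\item[(G1)] $\g_{-1}$ generates $\bigoplus_{j<0}\g_j$, and no non-zero
element of $\g_j$, $j\geq0$, commutes with $\g_{-1}$.
\item[(G2)] There is a homomorphism $\rho:S_\ev\to W(m,0)$ such that $\e$
is the preimage of the vector fields vanishing at the origin. Its image
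contains $S(m,0)$ with $m\geq2$, or equals $H(m,0)$ or $K(m,0)$.
\end{itemize}
For the series and $E(1,6)$, the map $\rho$ sets the odd variables equal to
zero. For the other exceptional algebras it is the projection to the
summand of $S_\ev$ formed by vector fields.

We divide the list into five classes.

\medskip\noindent
{\bf I.} $W(m,n)$ and $S(m,n)\neq S(1,2)$. Here $d=1$ and
$\g_{-1}=\bF^{m|n}$. All linear substitutions are automorphisms of $S$.

\medskip\noindent
{\bf II.} $H(m,n)$, $K(m,n)$, $HO(n,n)$, $KO(n,n+1)$, $SHO(n,n)$ with
$n\geq4$, and $SKO(n,n+1;\beta)$ with $n\geq3$. The space $\g_{-1}$ has a
non-degenerate super-skew\-sym\-met\-ric form $\omega$, which is even for
$H$, $K$ and odd otherwise. For $K$, $KO$, $SKO$ we have $d=2$, and $\omega$
is the bracket with values in the line $\g_{-2}$. Otherwise $d=1$ and
$\omega$ is $\g_0$-invariant. The $\g_0$-module $\g_{-1}$ is irreducible
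unless $S=K(1,2)$. A {\em similitude} is an even invertible linear map
multiplying $\omega$ by a scalar. Every similitude of $\g_{-1}$ is induced
by a linear substitution which is an automorphism of $S$.

In terms of generating functions, $KO(n,n+1)$ is the space of power series
in even variables $x_i$ and odd variables $\xi_i,\tau$ $(1\leq i\leq n)$,
with reversed parity and with the bracket
\begin{equation}\label{bracket}
[f,g]=(2-E)f\cdot g_\tau+(-1)^{p(f)}f_\tau\,(2-E)g
-\sum_i\big(f_{x_i}g_{\xi_i}+(-1)^{p(f)}f_{\xi_i}g_{x_i}\big).
\end{equation}
Here subscripts denote derivatives and
$E=\sum(x_i\partial_{x_i}+\xi_i\partial_{\xi_i})$. The series independent of
$\tau$, taken modulo constants, form $HO(n,n)$. Put
$\Delta=\sum\partial_{x_i}\partial_{\xi_i}$ and $\Phi=\sum x_i\xi_i$. We call
$f$ {\em divergence-free} if it is killed by $\Delta$ (in $HO$), or by
$\Delta+(E-n\beta)\partial_\tau$ (in $KO$). The algebras $SHO$ and $SKO$ are
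the derived algebras of the algebras of divergence-free elements. The
similitudes form the group $GL_n\times\bF^\times$, whose element
$(B,\lambda)$ acts by
\begin{equation}\label{subst}
f(x,\xi,\tau)\mapsto\lambda^{-1}f(\lambda\,{}^tB^{-1}x,\,B\xi,\,\lambda\tau).
\end{equation}

\noindent
{\bf III.} $SHO^\sim(n,n)$ with $n\geq4$ even, and $SKO^\sim(n,n+1)$ with
$n\geq3$ odd; for the latter put $\beta=(n+2)/n$. Let $\Theta$ be the
product of all odd variables. Then $S$ consists of the vector fields in
$HO$, resp.\ $KO$, that annihilate $(1-2\Theta)v$, resp.\ $(1+\Theta)v$,
where $v$ is the volume form attached to the above divergence. In
particular, a divergence-free element lies in $S$ exactly when its vector
field kills $\Theta$. The completion of $Gr\,S$ is the algebra of all
divergence-free elements, and its component $\g_{-1}$ has the properties
stated in II. The substitution in (\ref{subst}) multiplies $\Theta$ by
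$$\chi(B,\lambda)=\det B,\qquad\mbox{resp.}\qquad
\chi(B,\lambda)=\lambda\det B .$$
Hence $\ker\chi$ acts on $S$ by automorphisms.

\medskip\noindent
{\bf IV.} $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$, $SHO(3,3)$ and
$SKO(2,3;\beta)$. Here $V$ is the even part of $\bigoplus_{j<0}\g_j$, the
Lie algebra $(\g_0)_\ev$ has $sl(V)$ as a characteristic ideal, and
$$(\g_{-1})_\od=M\otimes U,$$
where $M$ is an irreducible $sl(V)$-module and $U$ is a multiplicity space.
\begin{itemize}
\item For $E(5,10)$ the grading is consistent, $d=2$, $\dim V=5$,
$M=\Lambda^2V^*$ and $\dim U=1$. The bracket on $\g_{-1}$ is the wedge
product into $\Lambda^4V^*\cong V$.
\item For $E(3,6)$, $E(3,8)$, $SHO(3,3)$ the grading is consistent,
$\dim V=3$, $M=V^*$, and $U$ is a symplectic plane. The bracket on
$\g_{-1}$ is
\begin{equation}\label{wedge}
[\alpha\otimes u,\alpha'\otimes u']=\langle u,u'\rangle\,
\alpha\wedge\alpha'\in\Lambda^2V^*\cong V .
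\end{equation}
We have $d=2$, except that $E(3,8)$ has $d=3$ and $\g_{-3}\cong U$. The
group $SL(U)$ acts by graded automorphisms. For $E(3,6)$ and $E(3,8)$ this
holds because $sl(U)\subset\g_0$. For $SHO(3,3)$, the odd generating
functions give $S(3,0)$, and the even ones, $f(x)$ and
$\Delta(g(x)\xi_1\xi_2\xi_3)$, give two copies of the space of closed
$1$-forms. The bracket of the latter is again (\ref{wedge}), so $SL(U)$
acts.
\item $E(4,4)$ has even part $W(4,0)$. Its odd part is the space of
$1$-forms, with $[\alpha,\alpha']=d\alpha\wedge\alpha'+\alpha\wedge d\alpha'$,
where $3$-forms are identified with vector fields. The components $\g_{-1}$
and $\g_0$ consist of the elements with constant and with linear
coefficients. Thus $d=1$, $M=V^*$ and $\dim U=1$.
\item $SKO(2,3;\beta)$ is described in the next example.
\end{itemize}

\begin{example}\label{model}\em
Let $n=2$, $\beta\neq0$, and replace $\tau$ by $\theta=(\tau-\Phi)/2$. Put
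$E'=\sum\xi_i\partial_{\xi_i}$. Formula (\ref{bracket}) keeps its shape, with
$1-E'$ in place of $2-E$, and the divergence becomes
$\Delta+(E'-1-\beta)\partial_\theta$. So $SKO(2,3;\beta)$ is spanned by the
even elements $(X,h)=X_1\xi_1+X_2\xi_2+h\theta$ with
${\rm div}X=(1+\beta)h$, and the odd elements
$$f_+=f,\qquad g_-=\beta g\,\xi_1\xi_2+\theta(g_{x_1}\xi_2-g_{x_2}\xi_1).$$
Here $X_i,h,f,g\in\bF[[x_1,x_2]]$ and $X=\sum X_i\partial_{x_i}$. With
$H_g=g_{x_1}\partial_{x_2}-g_{x_2}\partial_{x_1}$, the brackets are
\begin{gather*}
[(X,h),(X',h')]=([X,X'],Xh'-X'h),\\
[(X,h),f_+]=(Xf-hf)_+,\qquad[(X,h),g_-]=(Xg-\beta hg)_-,\\
[f_+,g_-]=(fH_g-\beta gH_f,\;H_gf),\qquad[f_+,f'_+]=[g_-,g'_-]=0 .
\end{gather*}
For $\beta=-1$, the map $(H_a,h)\mapsto a-h\eta_1\eta_2$,
$f_+\mapsto f\eta_1$, $g_-\mapsto g\eta_2$ is an isomorphism onto $H(2,2)$,
whose Poisson bracket is normalized by $[x_1,x_2]=[\eta_1,\eta_2]=1$.

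For $\beta\neq0,-1$ we have $d=1$, $\dim V=2$, $M=\bF$ and
$U=\langle1_+,1_-\rangle$. The formulas show that the diagonal torus
$T\subset SL(U)$ acts by graded automorphisms, and that all of $SL(U)$ does
if $\beta=1$.
\end{example}

\noindent
{\bf V.} $S(1,2)$ and $E(1,6)$; put $r=2$ and $r=3$, respectively. The
grading is consistent, $d=2$, $\g_{-2}$ is a line, and the bracket is a
non-degenerate quadratic form $q$ on the $2r$-dimensional space
$U=\g_{-1}$. The square of the Hodge operator on $\Lambda^rU$ is
$(-1)^r\det q$. Its two eigenspaces $\Lambda_\pm$, the {\em halves} of
$\Lambda^rU$, are preserved by $\bF^\times\cdot SO(U)$ and interchanged by
all other similitudes.

Recall that $K(1,2r)=\bF[[t]]\otimes\Lambda U$ is the full prolongation of
its non-positive part. The algebra $E(1,6)$ is the closed subalgebra of
$K(1,6)$ generated by its components $\g_{-1}=U$, $\g_0=\Lambda^2U+\bF t$
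and $\g_1=tU+\Lambda_+$. In $S(1,2)$, the space
$U=\langle\partial_{\xi_i},\xi_i\partial_x\rangle$ is the sum of two standard
$sl_2$-modules, so $\g_0=\Lambda_++\bF t$ inside $K(1,4)$. Also
$\dim\g_j=4$ for $j\geq-1$.

\begin{lemma}\label{prolong}
$S(1,2)$ is the full prolongation of its non-positive part.
\end{lemma}
\proof By (G1), $S(1,2)$ embeds in this prolongation
$\prod\h_j\subset K(1,4)$. For $0\neq w\in\Lambda^3U$, the space $[U,w]$ is
three-dimensional and consists of decomposable bivectors. It is therefore
not contained in $\Lambda_+$. Hence $\h_1\cap\Lambda^3U=0$, and then
$\h_2\cap\Lambda^4U=0$. So $\ad1=2\partial_t:\h_j\to\h_{j-2}$ is injective
for $j\geq1$, and $\dim\h_j\leq4=\dim\g_j$. \qed

In both cases it follows that $\bF^\times\cdot SO(U)$ acts on $S$ by graded
automorphisms. The half $\Lambda_+$ is determined by $Gr\,S$. Indeed, it is
the centralizer of $\g_{-2}$ in $\g_{r-2}$, which is embedded in
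$\Lambda^rU^*\otimes\g_{-2}\cong\Lambda^rU$ by taking $r$ successive brackets
with elements of $U$.

\section{On $\boldsymbol{Aut\,S}$}\label{general}

We prove in Section \ref{invariant} that $Aut\,S$ preserves the filtration.
Granting this, let $Autgr\,S$ and $Autf\,S$ be the image and the kernel of
its action on $Gr\,S$. For $r\geq1$, let ${\cal U}_r$ be the group of
automorphisms $u$ with $(u-1)S_j\subset S_{j+r}$ for all $j$. Let $\der_r$ be
the space of even derivations $D$ with $DS_j\subset S_{j+r}$ for all $j$.
Thus ${\cal U}_1=Autf\,S$.

\begin{proposition}\label{rigid}
$(a)$ A graded automorphism of $Gr\,S$ is determined by its restriction to
$\g_{-1}$.

\noindent
$(b)$ The map $\exp:\der_r\to{\cal U}_r$ is bijective. It identifies
${\cal U}_r/{\cal U}_{r+1}$ with the additive group $\der_r/\der_{r+1}$, which
embeds in $\Hom(\g_{-1},\g_{r-1})$.
\end{proposition}
\proof Let $\sigma$ be a graded automorphism which fixes $\g_{-1}$
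pointwise. By (G1) it fixes $\g_j$ for $j<0$. If it fixes $\g_{j-1}$ and
$a\in\g_j$, $j\geq0$, then $\sigma a-a$ commutes with $\g_{-1}$ and so is
zero. This proves $(a)$. The same induction shows that a derivation of
$Gr\,S$ of degree $r\geq1$ which vanishes on $\g_{-1}$ is zero. Finally, the
series $\exp$ and $\log$ converge on operators raising the filtration,
which gives $(b)$. \qed

From now on we regard $Autgr\,S$ as a subgroup of $GL(\g_{-1})$.

\section{Invariant Subalgebras}\label{invariant}

Call $a\in S_\ev$ {\em exponentiable} if every neighbourhood of zero in $S$
contains an open $\ad a$-stable subspace.

\begin{lemma}\label{even}
The set of exponentiable elements is $\e$. It contains every $a\in S_\ev$
such that $\ad a$ is nilpotent.
\end{lemma}
\proof Elements of $\e$ preserve every $S_j$. If $(\ad a)^N=0$ and $Y$ is an
open subspace, then $\bigcap_{i<N}(\ad a)^{-i}Y$ is open and stable. So all
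these elements are exponentiable.

Suppose that $a\in S_\ev\setminus\e$ preserves an open subspace
$Y\subset S_0$. The space $Y'=\rho(Y\cap S_\ev)$ has finite codimension in
the image of $\rho$, is stable under $\ad\rho(a)$, and consists of fields
vanishing at the origin. Use the contact grading of $W(m,0)$ if the image
is $K(m,0)$, and the standard grading otherwise. The lowest component
$\bar a$ of $\rho(a)$ has negative degree.

The image of $\rho$ contains homogeneous elements $y_1,y_2,\dots$ of
increasing degrees such that $(\ad\bar a)^ky_k$ is non-zero and of negative
degree. Indeed, after a linear change of variables, the three cases of (G2)
give
$$\begin{array}{ll}
S(m,0):&\bar a=\partial_{x_1},\ y_k=x_1^k\partial_{x_2};\\
H(m,0):&\bar a=p_1,\ y_k=q_1^{k+1};\\
K(m,0):&\bar a=p_1,\ y_k=q_1^k,\quad\mbox{or}\quad\bar a=1,\ y_k=t^k .
\end{array}$$
Some non-trivial finite linear combination $y$ of the $y_k$ lies in $Y'$.
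Let $k$ be the least index occurring in it. Then the lowest component of
$(\ad\rho(a))^ky\in Y'$ has negative degree. So this field does not vanish
at the origin, a contradiction. \qed

Define the {\em rank} of $a\in S_\od$ as the dimension of the image of
$[a,S_\od]$ in $V$.

\begin{lemma}\label{rank}
The space $\p$ is the span of the odd elements of rank at most $s$, where
\begin{itemize}
\item[$(a)$] $s=0$ for $K(1,n)$, $S(1,2)$, $SHO(3,3)$, $E(1,6)$, $E(3,6)$,
$E(5,10)$;
\item[$(b)$] $s=1$ for $W(m,n)$, $S(m,n)$, $H(m,n)$, $K(m,n)$ with $m\geq2$,
for $SKO(2,3;\beta)$, and for $E(3,8)$;
\item[$(c)$] $s=2$ for $E(4,4)$.
\end{itemize}
\end{lemma}
\proof $(a)$ The grading is consistent of depth two, so
$[\p,S_\od]\subset\e$. The bracket $\g_{-1}\times\g_{-1}\to V$ has zero
kernel, so the odd elements outside $\p$ have positive rank.

$(b)$ Let first $S\neq E(3,8)$. Since $[\p,\p]\subset\e$, each $a\in\p$
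defines a linear map $S_\od/\p\to V$, whose rank is the rank of $a$. The maps
obtained in this way form the whole space $\Hom(S_\od/\p,V')$, where $V'$ is
the even part of $\g_{-1}$. To see this, use the elements
$\xi_j\partial_{x_i}$ for $W$ and $S$, the elements $p_i\xi_j$, $q_i\xi_j$ for
$H$ and $K$, and the elements $(x_i)_\pm$ for $SKO(2,3;\beta)$. Hence $\p$ is
spanned by elements of rank at most $1$. If $a\in S_\od\setminus\p$, the
image of $[a,\p]$ is $V'$, so the rank of $a$ is at least $\dim V'\geq2$.

For $E(3,8)$ we have $[\p,S_{-1}]\subset S_0$, so each $a\in\p$ defines a map
$\g_{-3}\to V$ of the same rank. The ideal generated by $\g_{-3}$ has
$[\g_1,\g_{-3}]$ as its component of degree $-2$. By simplicity this
component is non-zero. Since the $\g_0$-module $\Hom(\g_{-3},V)$ is
irreducible, $\p$ maps onto it. As before, $\p$ is spanned by elements of
rank at most $1$, and the odd elements outside $S_{-1}$ have rank $3$. An
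odd element of $S_{-1}\setminus\p$ has rank at least $2$ by (\ref{wedge}).

$(c)$ If $\alpha(0)\neq0$, the image of $[\alpha,S_\od]$ contains
$\alpha(0)\wedge\Lambda^2V^*$, which has dimension $3$. If $\alpha\in\p$, that
is $\alpha(0)=0$, the image is $d\alpha(0)\wedge V^*$. This has dimension at
most $2$ when $d\alpha(0)$ is decomposable or zero, and such $\alpha$ span
$\p$. \qed

Apart from $W(1,0)$, which has no odd part, it remains to treat $W(1,n)$
with $n\geq2$, $S(1,n)$ with $n\geq3$, the algebras $HO$, $SHO$, $KO$, $SKO$
of class II, and class III. Let $\n$ be the sum of those ideals of $S_\ev$
all of whose elements act nilpotently on $S$.

\begin{lemma}\label{nil}
In these cases $\p=\{a\in S_\od\mid[a,[\n,S_\od]]\subset\e\}$.
\end{lemma}
\proof The subalgebra $\e$ contains $sl_n$. If $d=1$, the $sl_n$-module
$S_\od/\p$ is irreducible. If $d=2$, it is the sum of the non-isomorphic
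irreducible modules $\g_{-2}$ and $(\g_{-1})_\od$.

Let $I$ be one of the ideals in the definition of $\n$, and put
$N=[I,S_\od]$. By Lemma \ref{even}, $I\subset\e$. By Engel's theorem, $I$
acts trivially on the composition factors of the $\e$-module $S_\od/\p$. If
$d=1$, this gives $N\subset\p$. If $d=2$, it gives $N\subset S_{-1}$. But
$[S_\ev,N]\subset N$, so the image of $N$ in $(\g_{-1})_\od$ is
$\omega$-orthogonal to $(\g_{-1})_\ev$, and again $N\subset\p$. Therefore the
right-hand side $\p'$ of the asserted equality contains $\p$. It is an
$\e$-module, so it suffices to show that $\p'/\p$ contains no irreducible
$sl_n$-summand of $S_\od/\p$.

Grade the ambient algebra of all vector fields by giving degree $0$ to the
even variables and degree $1$ to the odd ones. The degrees are bounded, and
even fields have non-negative degrees. So the elements of $S_\ev$ having
only components of degree $\geq2$ form an ideal contained in $\n$. Let $e$
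belong to this ideal, and let $a,c$ be odd vector fields. Then $[c,e]$ and
$[[a,c],e]$ vanish at the origin. Hence the value of $[a,[c,e]]$ at the
origin is skew-symmetric in $a,c$ and depends only on $a(0)$ and $c(0)$. Now
take
$$\begin{array}{l|c|c|c}
S&e&a,\ c&[a,[c,e]]\\ \hline
W(1,n),\ S(1,n)&\xi_1\xi_2\partial_x&\partial_{\xi_1},\ \partial_{\xi_2}
&\pm\partial_x\\
HO,\ SHO,\ SHO^\sim&\xi_1\xi_2\xi_3&x_1,\ x_2&\pm\xi_3\\
KO&\tau\xi_1\xi_2&x_1,\ 1&\pm2\xi_2\\
SKO,\ SKO^\sim&(\tau+(n\beta-2)x_3\xi_3)\,\xi_1\xi_2&x_1,\ 1&\pm2\xi_2
\end{array}$$
In each case $e\in S$. Indeed, $e$ is divergence-free where this is
required, and its vector field kills $\Theta$ for reasons of degree. When
$S$ is a derived algebra, $e$ lies in it because its $sl_n$-weight is
non-zero. The last column does not vanish at the origin. Hence no element
of $S_\od$ which agrees with $a$ or with $c$ at the origin lies in $\p'$.
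Each irreducible summand of $S_\od/\p$ contains the class of such an
element, so $\p'=\p$. \qed

\begin{theorem}\label{filtration}
Every continuous automorphism of $S$, linear or semilinear, preserves all
the subspaces $S_j$.
\end{theorem}
\proof The three lemmas describe $S_0=\e\oplus\p$ intrinsically, so $S_0$ is
preserved. If $d=1$, then $S_{-1}=S$. If the grading is consistent and
$d=2$, then $S_{-1}=S_0+S_\od$. In the remaining cases $S_{-1}/S_0$ is an
irreducible $S_0$-module whose dimension is more than half that of $S/S_0$.
It meets its image under an automorphism non-trivially, and so coincides
with this image. Finally, by (G1),
$$S_{-j-1}=S_{-j}+[S_{-1},S_{-j}]\ \ (j\geq1),\qquad
S_{j+1}=\{a\in S_j\mid[a,S_{-1}]\subset S_j\}\ \ (j\geq0),$$
so all the other terms are preserved. \qed

\section{The Group $\boldsymbol{Autgr\,S}$}\label{group}

In Table 1, a dot denotes a product of commuting subgroups of
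$GL(\g_{-1})$, and a factor $\bF^\times$ before a dot is the group of
scalars.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Class&$S$&$Autgr\,S$\\
\hline
I&$W(m,n)$, $S(m,n)$&$GL_m\times GL_n$\\
\hline
II&$H(2k,n)$, $K(2k+1,n)$&$\bF^\times\cdot(Sp_{2k}\times O_n)$\\
&$HO$, $SHO$, $KO$, $SKO$&$GL_n\times\bF^\times$\\
\hline
III&$SHO^\sim(n,n)$&$\ker\chi\cong SL_n\times\bF^\times$\\
&$SKO^\sim(n,n+1)$&$\ker\chi\cong GL_n$\\
\hline
IV&$E(4,4)$, $E(5,10)$&$\bF^\times\cdot SL(V)$\\
&$E(3,6)$, $E(3,8)$, $SHO(3,3)$, $SKO(2,3;1)$
&$\bF^\times\cdot(SL(V)\times SL(U))$\\
&$SKO(2,3;\beta)$, $\beta\neq0,\pm1$&$\bF^\times\cdot(SL(V)\times T)$\\
\hline
V&$S(1,2)$, $E(1,6)$&$\bF^\times\cdot SO(U)$\\
\hline
\end{tabular}

\medskip
\textbf{Table 1.}
\end{center}
\end{table}

\begin{theorem}\label{groups}
The group $Autgr\,S$ is given by Table 1, and
$Aut\,S=Autf\,S\rtimes Autgr\,S$.
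\end{theorem}
\proof Each listed group acts on $S$ by the automorphisms described in
Section \ref{gradings}. In class IV, the scalars come from the grading and
$SL(V)$ comes from $sl(V)\subset\g_0$. These actions are faithful on
$\g_{-1}$ by Proposition \ref{rigid}$(a)$. So it suffices to show that, for
every $\sigma\in Aut\,S$, the induced map $\bar\sigma$ of $\g_{-1}$ lies in
the listed group.

In class I there is nothing to prove. In classes II and III the map
$\bar\sigma$ is a similitude. This is clear when $\omega$ is the bracket. When
$d=1$, Schur's lemma shows that the multiples of $\omega$ are the only
invariant forms of its parity. This settles class II. In class V the map
$\bar\sigma$ is a similitude preserving $\Lambda_+$, which settles that class
too.

\smallskip
{\em Class IV.} Multiplying $\sigma$ by an element of
$\bF^\times\cdot SL(V)$, we may assume that it acts trivially on $V$. It then
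acts trivially on $sl(V)\subset\g_0$, so it acts on $M\otimes U$ as
$1\otimes B$ for some $B\in GL(U)$. In the consistent cases, the bracket
$\g_{-1}\times\g_{-1}\to V$ gives $B^2=1$ if $\dim U=1$, and $\det B=1$ if
$\dim U=2$.

In the two cases of depth one, the bracket with $V$ identifies
$(\g_0)_\od$ with $V^*\otimes M\otimes U$, on which $\sigma$ therefore acts
through $B$. For $E(4,4)$, the relation $0\neq[x_1dx_2,dx_3]\in V$ gives
$B^2=1$. For $SKO(2,3;\beta)$, the relations
$$[(x_1)_+,1_-]=-\beta\partial_{x_2},\qquad[(x_1)_-,1_+]=\partial_{x_2},\qquad
[(x_1)_\pm,1_\pm]=0$$
show that $B$ preserves the bilinear form with matrix
$\left(\begin{smallmatrix}0&-\beta\\1&0\end{smallmatrix}\right)$. Its skew
part is non-zero, so $\det B=1$. If $\beta\neq1$, its symmetric part is also
non-zero, so $B\in T$.

When $\dim U=1$, the automorphism with $B=-1$ lies in
$\bF^\times\cdot SL(V)$. For $E(5,10)$ it is the scalar $-1$. For $E(4,4)$ it
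is the product of $\sqrt{-1}\in SL(V)$ and the scalar $-\sqrt{-1}$.

\smallskip
{\em Class III.} Put $f=x_1$ for $SHO^\sim$ and $f=1$ for $SKO^\sim$, and let
$Y$ be the $sl_n$-module generated by $f$. By Pieri's rule, the copies of $Y$
among the even generating functions span $Y+\Theta Y$ in the first case, and
$Y+\Theta Y+\bF\,\Phi\tau$ in the second. The only divergence-free elements of
this space are those of $Y$. So $Y$ occurs exactly once in $(Gr\,S)_\od$, and
by complete reducibility $S_\od$ contains exactly one copy $\tilde Y$ of $Y$.
It is stable under $\ker\chi$, which rules out a term $\Phi\tau$. Hence
$\tilde Y=(1+c\Theta)Y$. Here $c\neq0$, since the vector field of $f$ does
not kill $\Theta$. For $y=(1+c\Theta)f$, formula (\ref{bracket}) gives
\begin{equation}\label{square}
[y,y]=-2c\,x_1\Theta_{\xi_1},\qquad\mbox{resp.}\qquad[y,y]=4c\,\Theta_\tau .
\end{equation}

By Proposition \ref{rigid}$(a)$, $\sigma$ acts on $Gr\,S$ as some
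$(B,\lambda)$ in (\ref{subst}). Since $SL_n\subset\ker\chi$, we may assume that
$B$ is a scalar. Then $\sigma(s)\equiv s$ modulo $S_1$ for $s\in sl_n$. If
this congruence holds modulo $S_j$, then $s\mapsto\sigma(s)-s$ is a cocycle
with values in $(\g_j)_\ev$. By Whitehead's lemma, the congruence holds
modulo $S_{j+1}$ after $\sigma$ is multiplied by $\exp\ad z$ for some even
$z\in S_j$. Passing to the limit, we may assume that $\sigma$ fixes $sl_n$
pointwise.

Then $\sigma$ preserves $\tilde Y$, and $\sigma y=\mu y$, where $\mu$ is the
eigenvalue of $(B,\lambda)$ on $f$. So $\sigma$ multiplies $[y,y]$ by $\mu^2$.
On the other hand, the element (\ref{square}) is homogeneous and non-zero,
and $(B,\lambda)$ multiplies it by $\chi(B,\lambda)\mu^2$. Hence
$\chi(B,\lambda)=1$. \qed

\begin{remark}\label{torus}\em
For the two deformed series, Table 1 of \cite{CK2} gives the group $SL_n$.
The group is in fact larger by a one-dimensional torus. For instance,
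$x\mapsto\lambda x$, $\xi\mapsto\xi$ multiplies both forms defining
$SHO^\sim(n,n)$ by constants, and so is an automorphism.
\end{remark}

\section{$\boldsymbol{\F}$-Forms}

For a linearly compact Lie superalgebra $L$ over $\F$, let $L_\bF$ be the
completed tensor product $\varprojlim\,(L/Y)\otimes_\F\bF$, where $Y$ runs
over the open subspaces. We call $L$ an {\em $\F$-form} of $S$ if
$L_\bF\cong S$. The standard realization of $S$, taken over $\F$, is the
{\em split} form $S^\F$. In the case of $SKO(n,n+1;\beta)$ this presupposes
$\beta\in\F$, which we assume, as is done in \cite{CK2}.

The group $Gal=Gal(\bF/\F)$ acts on $L_\bF$ by continuous semilinear
automorphisms, with fixed points $L$. By Theorem \ref{filtration}, the
filtration of $L_\bF$ is independent of the isomorphism with $S$ and is
$Gal$-stable. It therefore comes from a filtration $L_j$ of $L$. We write
$\g_j(L)=L_j/L_{j+1}$.

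\begin{proposition}\label{descent}
Two $\F$-forms $L$, $L'$ of $S$ are isomorphic if there is an isomorphism
$\phi:L_\bF\to L'_\bF$ whose induced map $\bar\phi$ on $\g_{-1}$ is defined
over $\F$.
\end{proposition}
\proof Identify $L_\bF$ with $S$, and put
$c_\gamma=\phi^{-1}\,{}^\gamma\phi$ for $\gamma\in Gal$. By Proposition
\ref{rigid}$(a)$, all $c_\gamma$ lie in ${\cal U}_1$. Suppose that they lie in
${\cal U}_r$. Their classes $z_\gamma\in\der_r/\der_{r+1}$ satisfy
$z_{\gamma\delta}=z_\gamma+{}^\gamma z_\delta$. By Proposition
\ref{rigid}$(b)$, they are determined by the Galois conjugates of the map
induced by $\phi$ on the finite-dimensional space $S_{-1}/S_r$. So
$z_\gamma$ depends only on the coset of $\gamma$ modulo a subgroup of finite
index.

Let $D\in\der_r$ represent the average of $z_\gamma$ over these cosets. Then
$z_\gamma\equiv D-{}^\gamma D$. Replacing $\phi$ by $\phi\exp D$ therefore
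moves all $c_\gamma$ into ${\cal U}_{r+1}$. The successive corrections
converge to an isomorphism which commutes with $Gal$, and this maps $L$
onto $L'$. \qed

\begin{example}\label{forms}\em
Let $q=(c_{ij})$ be a non-degenerate quadratic form over $\F$ in $n$
variables. Let $H_q(2k,n)$ be the algebra of vector fields over $\F$ which
annihilate the first of the differential forms
$$\sum dp_i\wedge dq_i+\sum c_{ij}\,d\xi_id\xi_j,\qquad
dt+\sum(p_idq_i-q_idp_i)+\sum c_{ij}\,\xi_id\xi_j .$$
Let $K_q(2k+1,n)$ be the algebra of those which multiply the second by a
function. These are $\F$-forms of $H(2k,n)$ and $K(2k+1,n)$.

Now let $n=2r$ with $r=2$ or $3$. The halves of $\Lambda^rU$ are defined over
$\F$ exactly when $(-1)^r\det q$ is a square in $\F$. In that case the
constructions of class V can be carried out inside $K_q(1,2r)$. Prolongation
and generation commute with extension of scalars, so we obtain $\F$-forms
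$S_q(1,2)$ of $S(1,2)$ and $E_q(1,6)$ of $E(1,6)$.
\end{example}

\begin{theorem}[Cantarini--Kac]\label{main}
Let $S$ be a simple infinite-dimensional linearly compact Lie superalgebra
over $\bF$. Up to isomorphism, its $\F$-forms are the following, where $q$
denotes a non-degenerate quadratic form over $\F$:
\begin{itemize}
\item[$(a)$] only the split form, if $S$ is not isomorphic to $H(m,n)$,
$K(m,n)$, $S(1,2)$ or $E(1,6)$;
\item[$(b)$] $H_q(m,n)$, resp.\ $K_q(m,n)$, with $q$ in $n$ variables, if
$S=H(m,n)$, resp.\ $K(m,n)$;
\item[$(c)$] $S_q(1,2)$, with $q$ in four variables and
$\det q\in(\F^\times)^2$, if $S=S(1,2)$;
\item[$(d)$] $E_q(1,6)$, with $q$ in six variables and
$\det q\in-(\F^\times)^2$, if $S=E(1,6)$.
\end{itemize}
In $(b)$--$(d)$, the forms attached to $q$ and $q'$ are isomorphic if and
only if $q'$ is equivalent to a non-zero scalar multiple of $q$.
\end{theorem}
\proof $(a)$ By Table 1, the group $G=Autgr\,S$, with the $\F$-structure
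given by $S^\F$, is an extension of a split torus by a product of groups
$SL_j$. Since $H^1(Gal,\bF^\times)$ and $H^1(Gal,SL_j)$ are trivial
\cite[Ch.\ X]{Se}, so is $H^1(Gal,G)$. Let $L$ be a form and
$\phi:L_\bF\to S$ an isomorphism. The cocycle
$\gamma\mapsto\bar\phi\,({}^\gamma\bar\phi)^{-1}$ has values in $G$. Hence
$g\bar\phi$ is defined over $\F$ for some $g\in G$. Lifting $g$ to $Aut\,S$
and applying Proposition \ref{descent}, we get $L\cong S^\F$. This argument
also covers $K(1,0)=W(1,0)$.

$(b)$ Let $L$ be a form. The bracket, or the line of even invariant forms,
gives a form $\omega_L$ on $\g_{-1}(L)$ which is defined over $\F$ and is
unique up to a factor. Its restriction to the even part is symplectic, and
its restriction to the odd part is a quadratic form $q_L$. The class of
$q_L$ up to equivalence and scalar factors is an invariant of $L$. For
$H_q$ and $K_q$ it is the class of $q$.

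Suppose that $L$ and $L'$ have the same invariant. All symplectic forms of
a given dimension are equivalent, so there is a similitude
$\psi:\g_{-1}(L)\to\g_{-1}(L')$ over $\F$. Choose any isomorphism
$\phi:L_\bF\to L'_\bF$. Then $\bar\phi^{-1}\psi$ is a similitude, so by Theorem
\ref{groups} it is induced by an automorphism. Thus $\psi$ is induced by an
isomorphism over $\bF$, and $L\cong L'$ by Proposition \ref{descent}.

$(c),(d)$ The bracket again gives an invariant $q_L$, which is the class of
$q$ for $S_q(1,2)$ and $E_q(1,6)$. The centralizer of $\g_{-2}(L)$ in
$\g_{r-2}(L)$ is a half of $\Lambda^r\g_{-1}(L)$ defined over $\F$. Hence
$(-1)^r\det q_L$ is a square. If $L$ and $L'$ have the same invariant, choose
a similitude $\psi$ over $\F$ as before. After composing it with a
reflection over $\F$ if necessary, it takes the distinguished half for $L$
to that for $L'$. Then $\bar\phi^{-1}\psi\in\bF^\times\cdot SO(U)=Autgr\,S$,
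and we conclude as in $(b)$. \qed

\begin{remark}\label{beta}\em
The same method handles $S=SKO(n,n+1;\beta)$ with $\beta\notin\F$. In any form
$L$, the centre of $\g_0(L)_\ev$ is a line, spanned over $\bF$ by
$\tau+\beta\Phi$. For $n\geq3$ it acts on the even and odd parts of $\g_{-1}$
by scalars in the ratio $(1+\beta):(1-\beta)$, so no form exists. For $n=2$
its two eigenvalues on $U$ have ratio $\beta$, so a form can exist only if
$\beta+\beta^{-1}\in\F$.

In this last case a form does exist, although the introduction of
\cite{CK2} asks for $\beta\in\F$. Take the model of Example \ref{model} over
the quadratic extension $\F(\beta)$, whose conjugation sends $\beta$ to
$\beta^{-1}$. Its even part is $W(2,0)$. Rescale $g_-$ so that
$[f_+,g_-]=(fH_g-\beta gH_f)/(1-\beta)$. Conjugating the coefficients and
interchanging $+$ and $-$ is then a semilinear involution, whose fixed
points are an $\F$-form. For this form, $Autgr\,S$ is an extension of the
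multiplicative group of $\F(\beta)$, viewed as a torus over $\F$, by $SL_2$.
Its first cohomology is trivial, so the form is unique by the proof of
Theorem \ref{main}$(a)$.
\end{remark}

\end{document}
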